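\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ch}{\mathcal{C}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}

\begin{document}

\title{Alternating sums over $\pi$-subgroups by M\"obius inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro and Sambale established a version of Dade's conjecture for $\pi$-separable groups. We prove their theorem, including its projective form, without Dade--Puig theory and without the Isaacs correspondence. The main step is that the M\"obius transform of the relevant character count vanishes on every $\pi$-separable group whose derived subgroup is not a $\pi$-group.
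\end{abstract}

\maketitle

\section{Introduction}

Dade's conjecture \cite{D} expresses the number of irreducible characters of a given $p$-defect in terms of the stabilizers of chains of $p$-subgroups. G.~R.~Robinson \cite{R} proved it for $p$-solvable groups, and stronger forms for these groups are due to A.~Turull \cite{T17} and D.~Rossi \cite{Ro}. G.~Navarro and B.~Sambale \cite{NS} found that the block-free statement extends to a set of primes $\pi$.

For a finite group $G$, let $\ch(G)$ consist of the chains $C:1=P_0<\ldots<P_n$ of $\pi$-subgroups, where $|C|=n\ge0$, and let $G_C$ be the intersection of the normalizers of the $P_i$. We call $\delta(\chi)=(|G|/\chi(1))_\pi$ the \emph{defect} of $\chi\in\Irr(G)$, and write $k_d(G)$ for the number of irreducible characters of defect $d$.

\begin{thmA}[Navarro--Sambale]
If $G$ is $\pi$-separable and $d>1$, then
\[\sum_{C\in\ch(G)}(-1)^{|C|}|G_C|k_d(G_C)=0.\]
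\end{thmA}

The difficulty in \cite{NS} lies in one quoted fact: a character and its Glauberman--Isaacs correspondent give isomorphic character triples. For a solvable acting group this comes from the Dade--Puig theory of endo-permutation modules (see \cite{T08}). Otherwise it comes from Isaacs' theory of fully ramified sections (see \cite{I73,Le}). The purpose of this note is to prove Theorem~A without either theory. Apart from basic character theory, Clifford theory and coprime action, we quote only the Glauberman correspondence for $p$-groups and, as in \cite{NS}, the Feit--Thompson theorem.

Let $(G,Z,\lambda)$ be a character triple, so that $Z\unlhd G$ and $\lambda\in\Irr(Z)$ is $G$-invariant. For $Z\le X\le G$, let $k_d(X|\lambda)$ count the characters of defect $d$ in $\Irr(X|\lambda)$. We define integers $c_d(X|\lambda)$ recursively by
\begin{equation}\label{def}
|X|\,k_d(X|\lambda)=\sum_{Z\le H\le X}c_d(H|\lambda).
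\end{equation}
Theorem~A follows in a few lines from the next result, in which no chains appear.

\begin{thmB}
Let $(G,Z,\lambda)$ be a character triple such that $G/Z$ is $\pi$-separable. If $c_d(G|\lambda)\ne0$ for some $d$, then the derived subgroup of $G/Z$ is a $\pi$-group.
\end{thmB}

The advantage of this statement is that, in a minimal counterexample, every proper quotient of $G/Z$ has abelian Hall $\pi'$-subgroups. So Glauberman correspondents have to be compared only over abelian quotients. This can be done by the elementary argument that T.~Okuyama and M.~Wajima \cite{OW} devised for characters of height zero.

M\"obius inversion over subgroups has been applied to Alperin's weight conjecture by J.~Th\'evenaz \cite{Th} and L.~Barker \cite{B}, and the passage from Theorem~B to chains follows their point of view. A.~Maltempo and C.~Vallejo \cite{MV} have used the Okuyama--Wajima argument to bypass the deeper theory in an equivariant McKay theorem. Our contribution is Theorem~B and its induction, which make that argument sufficient for all defects.

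\section{Proofs}

All groups are finite, and $\Irr_A(N)$ is the set of $A$-invariant irreducible characters of $N$. Our first lemma is the usual cancellation of chains (compare \cite{KR} and \cite[Lemma~2.1]{NS}).

\begin{lem}\label{cancel}
If $H\le G$ and $\OO_\pi(H)>1$, then
\[\sum_{\substack{C\in\ch(G)\\ H\le G_C}}(-1)^{|C|}=0.\]
\end{lem}

\begin{proof}
Let $R=\OO_\pi(H)$. Given a chain $P_0<\ldots<P_n$ fixed by $H$, choose $i$ maximal with $R\nleq P_i$. Then $RP_i$ is a $\pi$-subgroup normalized by $H$. Remove it if it is the next term of the chain, and insert it after $P_i$ if not. This is an involution that changes the parity of the length.
\end{proof}

The induction is driven by the following form of the Clifford correspondence.

\begin{lem}\label{supp}
Let $(G,Z,\lambda)$ be a character triple, and let $Z\le N\unlhd G$. Then
\[\sum_{\substack{Z\le H\le G\\ HN=G}}c_d(H|\lambda)=\sum_{\theta\in\Irr_G(N|\lambda)}c_d(G|\theta).\]
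\end{lem}

\begin{proof}
For $N\le X\le G$, let $a(X)$ and $b(X)$ be the left and right sides with $X$ in place of $G$. By \eqref{def},
\[\sum_Xa(X)=|G|k_d(G|\lambda),\qquad
\sum_Xb(X)=\sum_{\theta\in\Irr(N|\lambda)}|G_\theta|k_d(G_\theta|\theta).\]
These numbers are equal, because the Clifford correspondence preserves defects and $\theta$ has $|G:G_\theta|$ conjugates. By induction on $|G:N|$, we have $a(X)=b(X)$ for $X<G$. Hence $a(G)=b(G)$.
\end{proof}

Next we recall some Clifford theory (see \cite[Chapter~11]{I76} and \cite[Chapters~5 and~10]{N}). A character triple $(G,N,\theta)$ has an associated projective representation $\PC$ of $G$, whose factor set $\alpha$ defines a class $[\theta]\in H^2(G/N,\CC^\times)$. This class is trivial if and only if $\theta$ extends to $G$, which happens when $G/N$ is cyclic or has order prime to $|N|$. The same quotient and class also arise from a triple whose normal subgroup is central.

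For $N\le H\le G$, tensoring with $\PC$ gives a bijection from the similarity classes of irreducible projective representations of $H/N$ with factor set $\alpha^{-1}$ onto $\Irr(H|\theta)$. The degrees of these projective representations divide $|H:N|$. Therefore $c_d(G|\theta)=0$ unless $d=e\delta(\theta)$ for a divisor $e$ of $|G:N|_\pi$, and
\begin{equation}\label{inv}
\frac{c_{e\delta(\theta)}(G|\theta)}{|N|}\quad\text{depends only on $e$, $G/N$ and $[\theta]$.}
\end{equation}

Suppose that $G/N$ is abelian, and put $\omega_\theta(x,y)=\alpha(x,y)/\alpha(y,x)$. This is the commutator map of the central extension of $G/N$ defined by $\alpha$, so it is bimultiplicative and alternating. It determines $[\theta]$, since an abelian extension with the divisible kernel $\CC^\times$ splits. Also,
\[\PC(y)^{-1}\PC(x)\PC(y)=\omega_\theta(x,y)\PC(x^y)\qquad(x,y\in G).\]
If $\chi$ extends $\theta$ to an intermediate subgroup, then on each coset of $N$ it is a constant multiple of the trace of $\PC$. Thus
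\begin{equation}\label{twist}
\chi^y=\omega_\theta(\,\cdot\,,y)\chi\qquad(y\in G).
\end{equation}

We use the Glauberman correspondence in its simplest form \cite[Theorem~2.9]{N}. Let a $p$-group $Q$ act on a $p'$-group $K$, and let $F=\cent KQ$. For $\tau\in\Irr_Q(K)$, exactly one irreducible constituent $\tau^*$ of $\tau_F$ has multiplicity prime to $p$, and $\tau\mapsto\tau^*$ is a bijection $\Irr_Q(K)\to\Irr(F)$. By this description, the map commutes with automorphisms of $K$ that normalize the image of $Q$, and with multiplication by $Q$-invariant linear characters. For the same reason, if $R\unlhd Q$, it is the composite of the maps for $R$ acting on $K$ and for $Q/R$ acting on $\cent KR$.

The next lemma is the Okuyama--Wajima argument (\cite[Theorem~2]{OW}; see also \cite[Theorem~8.6]{N}), adapted to compare cohomology classes.

\begin{lem}\label{ow}
Let $G=KM$, where $K\unlhd G$ is a $p'$-group and $M\le G$, and put $F=K\cap M$. Let $Q\le\Aut(K)$ be a $p$-group, normalized by the automorphisms induced by $M$, such that $\cent KQ=F$. Assume that $G/K$ has abelian Sylow $q$-subgroups for all primes $q$ dividing $|K|$. If $\tau\in\Irr(K)$ is invariant under $G$ and $Q$, then $[\tau]=[\tau^*]$ under the identification $G/K=M/F$.
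\end{lem}

\begin{proof}
We use induction on $|Q|$, the case $Q=1$ being trivial. A cohomology class is determined by its restrictions to Sylow subgroups, so we may assume that $G/K$ is a $q$-group. If $q\nmid|K|$, both classes are trivial. Thus we may assume that $G$ is a $p'$-group and that $M/F$ is abelian.

Suppose that $1<R<Q$ is an $M$-invariant normal subgroup of $Q$, and put $K_1=\cent KR$. The result follows by applying the inductive hypothesis to $G=K(K_1M)$ with $R$, and then to $K_1M$ with the image of $Q/R$ in $\Aut(K_1)$. So we may assume that $Q$ is elementary abelian and that $M$ acts irreducibly on it. The kernel $B$ of this action contains $F$. Hence $M/B$ is abelian, and so cyclic by Schur's lemma.

Let $x\in B$, and put $X=K\langle x\rangle$ and $Y=F\langle x\rangle$. Since $Y\le B$ and $K\cap Y=F$, the rule
\[(kb)^\sigma=k^\sigma b\qquad(k\in K,\ b\in Y,\ \sigma\in Q)\]
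defines an action of $Q$ on $X$ by automorphisms. This action is normalized by $M$, and $\cent XQ=Y$. There are $|X:K|$ extensions of $\tau$ to $X$, a number prime to $p$, so $Q$ fixes one of them, say $\chi$. Write $\chi_Y=m\chi^*+p\Delta$, where $\Delta$ is a character or zero. Restricting to $F$, we see that $\chi^*$ lies over $\tau^*$. As $\tau^*$ is $M$-invariant and $Y/F$ is cyclic, $\chi^*$ extends $\tau^*$. For $y\in M$, equation \eqref{twist} now gives
\[\omega_{\tau^*}(\,\cdot\,,y)\chi^*=(\chi^*)^y=(\chi^y)^*=\omega_\tau(\,\cdot\,,y)\chi^*.\]
By Gallagher's theorem \cite[Corollary~6.17]{I76}, distinct linear characters of $Y/F$ have distinct products with $\chi^*$. Therefore $\omega_\tau(x,y)=\omega_{\tau^*}(x,y)$ for all $x\in B$ and $y\in M$. The alternating map $\omega_\tau/\omega_{\tau^*}$ thus factors through the cyclic group $M/B$, and so it is trivial.
\end{proof}

When the acting group is not solvable, we shall replace it by a single involution. Inverting an abelian section of odd order is a familiar device in the study of fully ramified characters (see \cite{I73,La}). We construct the involution by Baer's trick \cite[Lemma~4.37]{I08}.

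\begin{lem}\label{baer}
Let $P$ act coprimely on a group $K$ of odd order, and suppose that $F=\cent KP$ satisfies $K'\le F\le\mathbf Z(K)$. Then there is $\sigma\in\Aut(K)$ with $\sigma^2=1$ and $\cent K\sigma=F$ which commutes with all automorphisms normalizing the image of $P$, and which fixes every $\tau\in\Irr_P(K)$.
\end{lem}

\begin{proof}
Commutators in $K$ are central and have unique square roots. Hence $u+v=uv[u,v]^{-1/2}$ makes $K$ an abelian group, on which $\Aut(K)$ acts. By coprime action, $(K,+)=F\oplus T$, where $T=[K,P]=[T,P]$ is formed additively. Let $\sigma$ act as $1$ on $F$ and as $-1$ on $T$. Then $u^\sigma\in u^{-1}F$, so $[u^\sigma,v^\sigma]=[u,v]\in F$. Since $uv=u+v+[u,v]^{1/2}$, it follows that $\sigma\in\Aut(K)$. Clearly $\sigma^2=1$ and $\cent K\sigma=F$. An automorphism normalizing the image of $P$ preserves $F$ and $T$, and therefore commutes with $\sigma$.

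Let $\tau\in\Irr_P(K)$. Then $\tau$ and $\tau^\sigma$ are $P$-invariant and lie over the same character of $F$. As $K/F$ is abelian, $\tau^\sigma=\beta\tau$ for some $\beta\in\Irr(K/F)$. All such $\beta$ form a $P$-invariant coset of a subgroup of $\Irr(K/F)$, so by coprime action we may choose $\beta$ to be $P$-invariant. But $[K/F,P]=K/F$, whence $\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Choose a counterexample with $|G:Z|$ minimal. By \eqref{inv}, we may assume that $Z$ is central. Fix $d$ with $c_d(G|\lambda)\ne0$.

\medskip
\emph{Step 1. If $Z<N\unlhd G$, then $(G/N)'$ is a $\pi$-group. In particular, $\OO_\pi(G/Z)=1$.}

Suppose not. By minimality, the right side in Lemma~\ref{supp} is zero. The terms with $H<G$ on the left side are zero as well, because $H/Z$ maps onto $G/N$. This leaves $c_d(G|\lambda)=0$, a contradiction.

\medskip
\emph{Step 2. $G/Z$ is not a $\pi'$-group.}

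Otherwise $d=\delta(\lambda)$, and $k_d(X|\lambda)=|\Irr(X|\lambda)|$ for $Z\le X\le G$. Recall Frobenius' formula $\sum_{x,y\in X}\chi([x,y])=|X|^2/\chi(1)$ for $\chi\in\Irr(X)$. Applied to the constituents of $\lambda^X=\sum_{\chi\in\Irr(X|\lambda)}\chi(1)\chi$, it yields
\[|X|k_d(X|\lambda)=\frac1{|Z|}\sum_{\substack{x,y\in X\\ [x,y]\in Z}}\lambda([x,y]).\]
By \eqref{def}, $c_d(H|\lambda)$ is therefore the contribution of the pairs with $\langle x,y\rangle Z=H$. So $G/Z$ is abelian, a contradiction.

\medskip
Let $N/Z$ be a minimal normal subgroup of $G/Z$. It is a $\pi'$-group by Step~1. Writing $Z=Z_\pi\times Z_{\pi'}$, we have $N=Z_\pi\times K$ for a normal $\pi'$-subgroup $K$ of $G$. By Steps~1 and~2, $G/N$ has a nontrivial normal Hall $\pi$-subgroup, and hence a minimal normal subgroup $L/N$ which is a $\pi$-group. By the Schur--Zassenhaus theorem, $K$ has a complement $P$ in $L$, and all complements are conjugate. Put
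\[M=\norm GP,\qquad F=K\cap M=\cent KP,\qquad D=N\cap M=Z_\pi\times F.\]
Then $G=KM$ by the Frattini argument, and $M<G$ since $\OO_\pi(G/Z)=1$.

\medskip
\emph{Step 3. We have}
\begin{equation}\label{diff}
c_d(G|\lambda)=\sum_{\theta\in\Irr_G(N|\lambda)}c_d(G|\theta)-|G:M|\sum_{\varphi\in\Irr_M(D|\lambda)}c_d(M|\varphi).
\end{equation}

Let $Z\le H<G$ with $HN=G$ and $c_d(H|\lambda)\ne0$. By minimality, $H/Z$ has a normal Hall $\pi$-subgroup. So does $H$, because $Z$ is central. Let $P_H$ be the normal Hall $\pi$-subgroup of $H\cap L$. Since $(H\cap L)K=L$, it is a conjugate of $P$ normalized by $H$. It is the only one: if $H$ normalizes $P^g$, then $P_HP^g$ is a $\pi$-subgroup of $L$, and so $P^g=P_H$. We sort the subgroups $H$ according to $P_H$. As $c_d(\,\cdot\,|\lambda)$ is invariant under conjugation, we obtain
\[\sum_{\substack{Z\le H<G\\ HN=G}}c_d(H|\lambda)=|G:M|\sum_{\substack{Z\le H\le M\\ HD=M}}c_d(H|\lambda).\]
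Now \eqref{diff} follows from Lemma~\ref{supp}, applied in $G$ and in $M$.

\medskip
\emph{Step 4. The right side of \eqref{diff} is zero.}

We first find a prime $p\nmid|K|$ and a $p$-group $Q\le\Aut(K)$, normalized by $M$, such that $\cent KQ=F$ and $\Irr_G(K)\subseteq\Irr_Q(K)$. If $L/N\cong P/Z_\pi$ is abelian, then it is a $p$-group, and we take the image of $P$ in $\Aut(K)$. Otherwise, the Feit--Thompson theorem shows that $2\in\pi$, and then that the odd order chief factor $N/Z$ is abelian. In this case $D\unlhd NM=G$ and $Z\le D<N$, so $D=Z$. Thus $F=Z_{\pi'}$, and we take $p=2$ and $Q=\langle\sigma\rangle$ from Lemma~\ref{baer}.

Write $\lambda=\mu\times\nu$ with $\mu\in\Irr(Z_\pi)$ and $\nu\in\Irr(Z_{\pi'})$. The Glauberman correspondence for $Q$ commutes with $M$, and $\tau$ lies over $\nu$ exactly when $\tau^*$ does. Hence we have a bijection
\[\Irr_G(N|\lambda)\to\Irr_M(D|\lambda),\qquad\theta=\mu\times\tau\mapsto\varphi=\mu\times\tau^*.\]
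By Step~1, the Sylow $q$-subgroups of $G/N$ are abelian for $q\notin\pi$. So Lemma~\ref{ow}, applied in $G/Z_\pi$, gives $[1\times\tau]=[1\times\tau^*]$ under the identification $G/N=M/D$. Also $[\mu\times1_K]=[\mu\times1_F]$, by restricting a projective representation to $M$. Factor sets multiply under tensor products, so $[\theta]=[\varphi]$. Since $\delta(\theta)=|Z_\pi|=\delta(\varphi)$, it follows from \eqref{inv} that
\[c_d(G|\theta)=|N:D|\,c_d(M|\varphi)=|G:M|\,c_d(M|\varphi).\]
Therefore $c_d(G|\lambda)=0$, the final contradiction.
\end{proof}

We can now deduce a projective statement over an arbitrary normal subgroup. Its second part is \cite[Theorem~2.4]{NS}, and taking $N=1$ gives Theorem~A.

\begin{thm}\label{proj}
Let $(G,N,\theta)$ be a character triple such that $G/N$ is $\pi$-separable, and let $d\ne\delta(\theta)$. Then
\[\sum_{\overline C\in\ch(G/N)}(-1)^{|\overline C|}|G_{\overline C}|k_d(G_{\overline C}|\theta)=0,\]
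where $G_{\overline C}$ is the stabilizer of $\overline C$ in $G$. If $N$ is a $\pi'$-group, then for all $d>1$,
\[\sum_{C\in\ch(G)}(-1)^{|C|}|G_C|k_d(G_CN|\theta)=0.\]
\end{thm}

\begin{proof}
By \eqref{def}, the first sum equals
\[\sum_{N\le H\le G}c_d(H|\theta)\sum_{\substack{\overline C\in\ch(G/N)\\ H\le G_{\overline C}}}(-1)^{|\overline C|}.\]
Suppose that $c_d(H|\theta)\ne0$. Then $H/N$ is not a $\pi'$-group, since $d\ne\delta(\theta)$, and it has a normal Hall $\pi$-subgroup by Theorem~B. Hence $\OO_\pi(H/N)>1$, and the inner sum is zero by Lemma~\ref{cancel}.

Now let $N$ be a $\pi'$-group, so that $\delta(\theta)=1$. Every $C\in\ch(G)$ maps to a chain $\overline C:U_0/N<\ldots<U_n/N$ of the same length. The preimages of a given $\overline C\in\ch(G/N)$ are the chains with terms $P\cap U_i$, where $P$ is a complement of $N$ in $U_n$. By the Schur--Zassenhaus theorem, they form a single $N$-orbit. Consequently $G_{\overline C}=G_CN$, and there are $|G_{\overline C}:G_C|$ preimages. So the two sums in the statement are equal.
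\end{proof}

For $\pi=\{p\}$, our proof uses neither Lemma~\ref{baer} nor the Feit--Thompson theorem. The method only counts characters. It does not yield the general character triple isomorphism above the Glauberman--Isaacs correspondence, nor the block-wise and equivariant results of \cite{R,T17,Ro}.

\end{document}
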